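# A short proof of the expressivity theorem for the scheme-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dowek and Jiang's *On the Expressive Power of Schemes* says that every function provably total in second-order arithmetic is computed by a scheme, a proof term without names for hypotheses. We give a short, self-contained proof that needs no normalization theorem. We also show that the normalization theorem used in the original proof is false: a well-typed scheme loops in four steps. As a by-product, the original evaluation strategy computes every total computable function.

## 1. Introduction

**Previous work.** The scheme-calculus [1] has one proof variable for each proposition. Its reduction is non-deterministic and, by examples of Statman and Leivant [6], not strongly normalizing. The main result of [1], Theorem 6.1, is that schemes nevertheless compute all functions provably total in $HA_2$. Results are extracted by a deterministic strategy, *weak minimal reduction*, and typing ensures that no other reduction gives a different result.

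The only proof I know of is the one in [1]. It derives termination from a general normalization theorem, proved with reducibility candidates and "free sequences of substitutions". Dowek and Jiang also note that one can mimic the reductions of the named λ-calculus. That route imports the normalization theorem of the λ-calculus, and it changes the strategy.

**What is new.**

1. Section 3 proves the expressivity theorem for the same calculus, numerals and strategy, including uniqueness of the result under arbitrary reduction. The new observation is that *every proposition of $HA_2$ is congruent to an atom carrying any prescribed numeral*. Tagging each hypothesis with its depth makes substitution behave normally, and one induction on derivations gives termination.
2. Section 4 refutes the normalization results of [1] (Theorem 5.1 and Proposition 5.4). So the new proof also repairs the original one.
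3. Section 5 shows that weak minimal reduction computes every total computable function. For this notion of computation, that answers the question at the end of [1, §6].

The proof in Section 3 dispenses with neutral schemes, the three candidate conditions, free sequences of substitutions, and the inner inductions on reduction length. It uses two outside facts: the Knaster–Tarski theorem and the confluence of orthogonal rewrite systems [4]. It does not depend on Sections 4 and 5.

Saturated sets, and the device of interpreting the answer type by the desired behaviour, are standard in the Tait–Girard–Krivine method [5]. The fixed-point interpretation of $N$ is that of [1, 2]. Deducing uniqueness from subject reduction is the idea of [1].

## 2. Definitions and statement

All definitions in this section are those of [1].

**The theory.** There is a sort $\iota$ of numbers, with $0,S,\mathit{Pred}$, and a sort $\kappa_p$ of $p$-ary classes for each $p\ge0$. Propositions are built with $\Rightarrow$ and $\forall$ from the predicates $=,N,\mathit{Null},\epsilon_p$. We write $\epsilon(c)$ for $\epsilon_0(c)$, $x\in c$ for $x\,\epsilon_1\,c$, and $\underline k$ for $S^k(0)$. Put

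$$\begin{aligned}
\top&=\forall c\,(\epsilon(c)\Rightarrow\epsilon(c)),\\
B\wedge C&=\forall c\,((B\Rightarrow C\Rightarrow\epsilon(c))\Rightarrow\epsilon(c)),\\
\exists y\,B&=\forall c\,(\forall y\,(B\Rightarrow\epsilon(c))\Rightarrow\epsilon(c)),\\
H_c&=\forall y\,(N(y)\Rightarrow y\in c\Rightarrow Sy\in c).
\end{aligned}$$

For each Skolem-free proposition $C$ with free variables among $\vec x,\vec y$, there is a Skolem symbol $h_{\vec x;\vec y;C}$. The congruence $\equiv$ is generated by the rules

$$\begin{gathered}
\vec x\;\epsilon_p\;h_{\vec x;\vec y;C}(\vec y)\to C,\qquad
x=y\to\forall c\,(x\in c\Rightarrow y\in c),\\
N(x)\to\forall c\,(0\in c\Rightarrow H_c\Rightarrow x\in c),\\
\mathit{Null}(0)\to\top,\quad \mathit{Null}(Sx)\to\forall c\,\epsilon(c),\quad
\mathit{Pred}(0)\to0,\quad \mathit{Pred}(Sx)\to x.
\end{gathered}$$

These rules are left-linear and non-overlapping, hence confluent, and they rewrite only terms and atoms. So $\equiv$ is *non-confusing*: congruent implications have congruent components, and congruent universal propositions have congruent bodies.

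**Schemes.** Contexts are finite sets of propositions. Schemes and their types are given by

$$\frac{B\in\Gamma}{\Gamma\vdash\langle B\rangle:B}\qquad
\frac{\Gamma\cup\{C\}\vdash t:B}{\Gamma\vdash\lambda_Ct:C\Rightarrow B}\qquad
\frac{\Gamma\vdash t:C\Rightarrow B\quad\Gamma\vdash u:C}{\Gamma\vdash t\,u:B}$$

$$\frac{\Gamma\vdash t:B\quad x\notin FV(\Gamma)}{\Gamma\vdash\Lambda x\,t:\forall x\,B}\qquad
\frac{\Gamma\vdash t:\forall x\,B}{\Gamma\vdash t\,a:[a/x]B}\qquad
\frac{\Gamma\vdash t:B\quad B\equiv C}{\Gamma\vdash t:C}.$$

The *annotations* $C$ in $\langle C\rangle$ and $\lambda_C$ are compared syntactically, up to renaming of bound variables. Bound term variables are always kept distinct from each other and from free ones. Term substitution acts on annotations too.

**Reduction.** A redex $(\Lambda x\,s)\,a$ contracts to $[a/x]s$. In a redex $(\lambda_Cs)\,u$ with context $\Gamma$, call an occurrence of $\langle C\rangle$ in $s$ *protected* if $C\in\Gamma$ or if it lies beneath a $\lambda_C$ of $s$. This redex contracts to $s$ with $u$ put for all the unprotected occurrences and any choice of the protected ones.

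General reduction $\rhd$ contracts any redex, its context including the annotations of the enclosing binders. *Weak minimal reduction* $\twoheadrightarrow$ contracts only the head redex $r$ of a scheme $r\,v_1\cdots v_k$, and replaces only unprotected occurrences. It is deterministic.

**Input and output.** Inputs are Parigot's numerals $\rho_k:N(\underline k)$:

$$\rho_0=\Lambda c\,\lambda_{0\in c}\,\lambda_{H_c}\langle0\in c\rangle,\qquad
\rho_{k+1}=\Lambda c\,\lambda_{0\in c}\,\lambda_{H_c}\big(\langle H_c\rangle\,\underline k\,\rho_k\,(\rho_k\,c\,\langle0\in c\rangle\,\langle H_c\rangle)\big).$$

Let $\vdash w:\exists y\,B$, with $\exists y\,B$ closed. Take a fresh variable $c$ and put

$$G=\forall y\,(B\Rightarrow\epsilon(c)),\qquad g=\langle G\rangle.$$

If $w\,c\,g\twoheadrightarrow^*g\,a\,u$ in the context $\{G\}$, then $a$ is the *witness extracted* from $w$.

A proposition $A(x_1,\dots,x_n,y)$ *represents* $f:\mathbb N^n\to\mathbb N$ if $A(\underline{\vec p},\underline q)$ is provable exactly when $q=f(\vec p)$. The function is *provably total* if, for such an $A$, one can prove

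$$\mathrm{Tot}_A=\forall x_1\,(N(x_1)\Rightarrow\cdots\forall x_n\,(N(x_n)\Rightarrow\exists y\,(N(y)\wedge A))\cdots).$$

**Theorem A.** *Suppose that $A$ represents $f$ and that $\mathrm{Tot}_A$ is provable. There is a scheme $\vdash t:\mathrm{Tot}_A$ such that, for all $\vec p$, the scheme $w=t\,\underline{p_1}\,\rho_{p_1}\cdots\underline{p_n}\,\rho_{p_n}$ satisfies the following.*

*(a) $w\,c\,g\twoheadrightarrow^*g\,a\,u$ for some $a$ and $u$.*

*(b) Whenever $w\,c\,g\rhd^*g\,a\,u$, the normal form of $a$ is $\underline{f(\vec p)}$.*

*Such a $t$ is obtained from any scheme of type $\mathrm{Tot}_A$ by replacing its annotations with congruent ones.*

In particular, the extracted witness has normal form $\underline{f(\vec p)}$. This is Theorem 6.1 of [1].

## 3. Proof of Theorem A

### 3.1 Choosing the scheme

An atom $\epsilon(h(\underline k,\dots))$ is said to have *tag* $k$. Term substitution preserves the tag, since $\underline k$ is closed.

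**Lemma 1.** *For every proposition $C$ and every $k\ge0$, there is an atom $C^k\equiv C$ of tag $k$ with $FV(C^k)\subseteq FV(C)$.*

*Proof.* Skolem symbols occur only in the class argument $b$ of an atom $\vec a\;\epsilon_p\;b$. If $b=h(b_1,\dots,b_r)$, the first rule rewrites this atom to a proposition whose class arguments are variables or among the $b_j$. By induction on $b$, every atom rewrites to a Skolem-free proposition. Hence $C$ rewrites to a Skolem-free $D$. Let $\vec y$ list $FV(D)$, let $z$ be a new number variable, and put $C^k=\epsilon(h_{\,;z,\vec y;D}(\underline k,\vec y))$. ∎

Call a derivation *tagged* if each of its contexts has the form $\{C_1,\dots,C_m\}$ with $C_i$ of tag $i$, and each $\Rightarrow$-introduction over such a context adds a hypothesis of tag $m+1$.

Any derivation of $B$ from a list $C_1,\dots,C_m$, repetitions allowed, yields a tagged derivation of $B$ from $C_1^1,\dots,C_m^m$. Proceed by induction:

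- Replace an axiom $\langle C\rangle$ by $\langle C_i^i\rangle$, for some $i$ with $C_i=C$, and convert.
- Replace $\lambda_C$ by $\lambda_{C^{m+1}}$, append $C$ to the list in the premise, and convert.
- Keep the other rules. The condition on $\forall$-introduction survives because no free variable is added.

Apply this to a proof of $\mathrm{Tot}_A$, and **let $t$ be the resulting scheme**.

### 3.2 Termination

Fix $\vec p$, and with it $B=N(y)\wedge A(\underline{\vec p},y)$, $G$ and $g$. All reductions in this subsection take place in the context $\{G\}$.

A *program* is a scheme, not necessarily typed, in which every $\langle C\rangle$ other than $g$ lies beneath a $\lambda_C$. Occurrences inside a program are always protected, so replacing unprotected occurrences never alters a program.

A set $X$ of programs is *saturated* if it contains every program $v$ such that $v\twoheadrightarrow^*v'$ for some $v'\in X$. Saturated sets form a complete lattice $\mathcal S$ under inclusion.

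Interpret $\iota$ by $\mathbb N$ with its usual operations, $\kappa_p$ by $\mathbb N^p\to\mathcal S$, and $\epsilon_p$ by application. For a valuation $\varphi$, define the sets of programs

$$\begin{aligned}
|C\Rightarrow D|_\varphi&=\{v: v\,u\in|D|_\varphi\text{ for all }u\in|C|_\varphi\},\\
|\forall x\,D|_\varphi&=\{v: v\,a\in|D|_{\varphi[x:=e]}\text{ for all terms $a$ and values $e$ of the sort of }x\}.
\end{aligned}$$

They are saturated, because a step $v\twoheadrightarrow v'$ persists when an argument is appended.

Interpret $=$ and $\mathit{Null}$ by the right-hand sides of their rules. The predicate $N$ occurs only positively in the right-hand side of its rule. That side therefore defines a monotone operator on $\mathbb N\to\mathcal S$, and we interpret $N$ by a fixed point. All Skolem-free propositions now have values, so we can interpret $h_{\vec x;\vec y;C}$ by $\vec y\mapsto(\vec x\mapsto|C|)$.

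By induction on $D$, we have $|[a/x]D|_\varphi=|D|_{\varphi[x:=|a|_\varphi]}$. The two sides of each rule have the same value, so congruent propositions have the same value.

Suppose $C_1,\dots,C_m\vdash s:D$ has a tagged derivation. Given a term substitution $\theta$ and programs $u_1,\dots,u_m$, let $s[\theta,\vec u]$ be $\theta s$ with $u_i$ put for each hypothesis occurrence of tag $i\le m$. This is a program.

**Lemma 2.** *If $u_i\in|C_i|_\varphi$ for all $i$, then $s[\theta,\vec u]\in|D|_\varphi$.*

*Proof.* We use induction on the derivation, for all $\theta,\varphi,\vec u$. The axiom case is the assumption. Conversion preserves values. The two elimination cases follow from the definitions, taking $e=|a|_\varphi$ for an application to a term $a$.

For $\lambda_Cs$, let $v\in|C|_\varphi$. Then

$$(\lambda_Cs)[\theta,\vec u]\;v\twoheadrightarrow s[\theta,\vec u,v].$$

Indeed, outside the $u_i$, the occurrences of $\langle\theta C\rangle$ are exactly those of tag $m+1$. They are unprotected, since the atom $\theta C$ is not $G$ and all binders of $s$ have larger tags. Occurrences inside the $u_i$ are protected. Conclude by the induction hypothesis and saturation.

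For $\Lambda x\,s$, take any $a$ and $e$. Then

$$(\Lambda x\,s)[\theta,\vec u]\;a\twoheadrightarrow s[\theta[x:=a],\vec u].$$

Since $x$ is not free in any $C_i$, the induction hypothesis applies with $\varphi[x:=e]$. Conclude by saturation. ∎

**Lemma 3.** *$\rho_k\in|N(\underline k)|$ for every $k$.*

*Proof.* For any class term $d$, the propositions $0\in d$, $H_d$ and $G$ have different shapes. Hence, for all programs $z$ and $s$,

$$\rho_0\,d\,z\,s\twoheadrightarrow^*z,\qquad
\rho_{k+1}\,d\,z\,s\twoheadrightarrow^*s\,\underline k\,\rho_k\,(\rho_k\,d\,z\,s).\tag{1}$$

We must show $\rho_k\,d\,z\,s\in e(k)$ for all $e:\mathbb N\to\mathcal S$, $z\in e(0)$ and $s\in|H_{c'}|_{[c':=e]}$. For $k=0$, use (1) and saturation. For $k+1$, the induction hypothesis gives $\rho_k\in|N(\underline k)|$ and $\rho_k\,d\,z\,s\in e(k)$. So the second reduct in (1) lies in $e(k+1)$, and saturation applies. ∎

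**Proof of (a).** Lemma 2 gives $t\in|\mathrm{Tot}_A|$. By Lemma 3, $w\in|\exists y\,B|$. Give $c$ the saturated value

$$X=\{v\text{ a program}: v\twoheadrightarrow^*g\,a\,u\text{ for some }a,u\}.$$

Every program $g\,a\,u$ lies in $X$, so $g\in|G|_{[c:=X]}$. Therefore $w\,c\,g\in X$. ∎

### 3.3 Correctness

**Lemma 4.** *General reduction preserves types.*

*Proof.* Typing is preserved by term substitution and by weakening, by induction on derivations with renaming of eigenvariables.

Next, suppose $\Gamma\cup\{C\}\vdash s:D$ and $\Gamma\vdash u:C$. Then every contractum of $(\lambda_Cs)\,u$ has type $D$ in $\Gamma$, by induction on the derivation for $s$. An axiom is either replaced by $u$ or has its proposition in $\Gamma$. Beneath a $\lambda_E$, use the context $\Gamma\cup\{E\}$ and weaken $u$. The other rules commute with the replacement.

Now consider any typed redex. Only conversions separate its introduction from its elimination. By non-confusion, they can be moved to the argument and the conclusion. The two substitution properties then give the contractum the type of the redex. Put this derivation in place of that of the redex. ∎

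**Proof of (b).** By Lemma 4, $G\vdash g\,a\,u:\epsilon(c)$. By non-confusion, $G\vdash u:[a/y]B$.

Substitute for $c$ a class $d$ with $\epsilon(d)\equiv\top$. This makes $G$ provable and leaves $[a/y]B$ unchanged. So $N(a)\wedge A(\underline{\vec p},a)$ is provable. Hence so is $A(\underline{\vec p},a)$, Lemma 1 supplying the class needed for the projection.

As $A$ represents $f$, every closed instance of $a$ has value $f(\vec p)$. Now $a$ is a string of symbols $S$ and $\mathit{Pred}$, applied to $0$ or to a variable. In the second case its instances would take infinitely many values. So $a$ is closed, with normal form $\underline{f(\vec p)}$. ∎

This completes the proof of Theorem A.

## 4. Why the scheme has to be chosen

The proof in [1] takes an arbitrary scheme of type $\mathrm{Tot}_A$, relying on the claim that $\twoheadrightarrow$ terminates on every well-typed scheme of $HA_2$.

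**Proposition B.** *There is a scheme $\vdash\Omega:\top$ with $\Omega\twoheadrightarrow^4\Omega$.*

*Proof.* For a closed proposition $D$, let $\ulcorner D\urcorner$ be the closed term with $\epsilon(\ulcorner D\urcorner)=D^0$. For $v:D$, put

$$\mathrm{box}_D(v)=\Lambda c\,\lambda_{\epsilon(c)}\big((\lambda_{D^0}\langle\epsilon(c)\rangle)\,v\big)\ :\ \top.$$

Instantiating $c$ by $\ulcorner D\urcorner$ makes the inner binder capture the hypothesis. So, for programs $v$ and $u$,

$$\mathrm{box}_D(v)\,\ulcorner D\urcorner\,u
\twoheadrightarrow\big(\lambda_{D^0}((\lambda_{D^0}\langle D^0\rangle)\,v)\big)\,u
\twoheadrightarrow(\lambda_{D^0}\langle D^0\rangle)\,v
\twoheadrightarrow v.\tag{2}$$

Let $F=\top\Rightarrow\top$. For $u,v:\top$, put

$$u\cdot v=u\,\ulcorner F\urcorner\,(\lambda_\top\langle\top\rangle)\,v\ :\ \top.$$

Let $\delta=\lambda_\top(\langle\top\rangle\cdot\langle\top\rangle)$, $\omega=\mathrm{box}_F(\delta)$ and $\Omega=\omega\cdot\omega$. By (2), $\Omega\twoheadrightarrow^3\delta\,\omega\twoheadrightarrow\Omega$. ∎

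This refutes Proposition 5.4 of [1]. It also refutes Theorem 5.1 there, whose model hypothesis is verified for $HA_2$ in [1]. The gap is in the axiom case of Proposition 5.3. That case assumes that $\langle A\rangle$ can be replaced only by a substitution for $A$, but an earlier term substitution may have identified $A$ with another proposition.

The capture in (2) acts as a test for equality of types. Girard's $J$ operator and its variants [3] break normalization of System F in the same way, and the example is modelled on them.

The scheme $\Omega\,\ulcorner\mathrm{Tot}_A\urcorner\,t$ has type $\mathrm{Tot}_A$ and loops on every input. So some choice of scheme, as in §3.1, is unavoidable.

Normalization does hold for schemes with a tagged derivation in the empty context. To see this, repeat §3.2 using only those saturated sets that consist of terminating programs and contain all programs with head $g$. They form a complete lattice. The clauses for $\Rightarrow$ and $\forall$ preserve this class, because $v$ terminates whenever $v\,g$ or $v\,a$ does. Lemma 2 then gives termination. The extra hypothesis $G$ has no effect, since it annotates no binder.

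## 5. Every computable function

If one keeps the extraction procedure but drops the specification $\mathrm{Tot}_A$ and clause (b), provable totality is unnecessary. This gives a second proof of the literal statement of [1, Theorem 6.1], with no model at all. Put $T_0=\exists y\,\top$ and $T_{i+1}=\forall x\,(N(x)\Rightarrow T_i)$.

**Theorem C.** *For every total computable $f:\mathbb N^n\to\mathbb N$, there is $\vdash t:T_n$ such that the witness extracted from $t\,\underline{p_1}\,\rho_{p_1}\cdots\underline{p_n}\,\rho_{p_n}$ is $\underline{f(\vec p)}$ for all $\vec p$.*

*Proof.* Take the untyped λ-calculus with variables $v_1,v_2,\dots$, two inert constants $\sigma,\zeta$, Church numerals $\mathsf c_k$, and successor $\mathsf{Succ}$. We use two classical facts [7, Chapters 6 and 11].

- By λ-definability, there is a closed $M$ with $M\,\mathsf c_{p_1}\cdots\mathsf c_{p_n}=_\beta\sigma^{f(\vec p)}\zeta$ for all $\vec p$.
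- By confluence and standardization, a term β-equal to $\zeta$ weak-head reduces to $\zeta$. A term β-equal to $\sigma Q$ weak-head reduces to some $\sigma Q'$ with $Q'=_\beta Q$.

Here $G=\forall y\,(\top\Rightarrow\epsilon(c))$. Let $R=\forall z\,T_0$, and put

$$\mathrm{out}=\Lambda z\,\Lambda c\,\lambda_G(\langle G\rangle\,z\,\Omega):R,\qquad
\mathrm{run}(u)=u\,\ulcorner R\urcorner\,\mathrm{out}.$$

Translate λ-terms into schemes of type $\top$ by

$$\begin{gathered}
v_k^\circ=\langle\top^k\rangle,\qquad
(\lambda v_k.P)^\circ=\mathrm{box}_F(\lambda_{\top^k}P^\circ),\qquad
(PQ)^\circ=P^\circ\cdot Q^\circ,\\
\zeta^\circ=\mathrm{box}_R(\mathrm{out}),\qquad
\sigma^\circ=\mathrm{box}_F\big(\lambda_\top\,\mathrm{box}_R(\Lambda z\,(\mathrm{run}(\langle\top\rangle)\,(Sz)))\big).
\end{gathered}$$

*Output.* By (2), a weak-head step $P\to P'$ on closed terms gives $P^\circ\twoheadrightarrow^4P'^\circ$. Also, for closed $Q$,

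$$\mathrm{run}(\zeta^\circ)\,a\twoheadrightarrow^*\mathrm{out}\,a,\qquad
\mathrm{run}((\sigma Q)^\circ)\,a\twoheadrightarrow^*\mathrm{run}(Q^\circ)\,(Sa).$$

By induction on $q$, every closed $P=_\beta\sigma^q\zeta$ therefore satisfies

$$\mathrm{run}(P^\circ)\,a\,c\,g\twoheadrightarrow^*g\,(S^qa)\,\Omega.\tag{3}$$

*Input.* We define $t_i:\top\Rightarrow T_i$, starting from $t_0=\lambda_\top(\mathrm{run}(\langle\top\rangle)\,0)$. Given $t_i$, let $K=\top\Rightarrow T_i$ and $d=h_{x;\,;K}$, so that $(x\in d)\equiv K$. Put

$$\begin{aligned}
s&=\Lambda y\,\lambda_{N(y)}\lambda_K\lambda_\top\big(\langle K\rangle\,(\mathsf{Succ}^\circ\cdot\langle\top\rangle)\big),\\
t_{i+1}&=\lambda_\top\Lambda x\,\lambda_{N(x)}\big(\langle N(x)\rangle\,d\,\big(\lambda_{\top^1}(t_i\,(\langle\top\rangle\cdot\langle\top^1\rangle))\big)\,s\,\mathsf c_0^\circ\big).
\end{aligned}$$

By (1) and induction on $p$, we have $\rho_p\,d\,z\,s\,Q^\circ\twoheadrightarrow^*z\,(\mathsf{Succ}^pQ)^\circ$ for every program $z$ and closed $Q$. Hence, for closed $P$,

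$$t_{i+1}\,P^\circ\,\underline p\,\rho_p\twoheadrightarrow^*t_i\,\big(P\,(\mathsf{Succ}^p\mathsf c_0)\big)^\circ.$$

Take $t=t_n\,M^\circ$. Apply the last reduction $n$ times, contract the redex of $t_0$, and use (3) with $a=0$. ∎

This class of functions is strictly larger than that of Theorem A. The proof of Theorem A(a) did not use that $A$ represents a function. So, by enumerating all proofs of propositions $\mathrm{Tot}_A$ with $n=1$, tagging them, and evaluating witnesses with any free variable set to $0$, we obtain an effective list of total functions. By (b), it contains every unary provably total function. Its diagonal plus one is computable and is not in the list.
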